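\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}

\title{A Short Proof of Merhav's Theorem on Universal Decoding
Relative to a Class of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Merhav's theorem that, under random coding, a single decoder is
nearly as good on every channel as the best member of a given class of metric
decoders. We prove both inequalities of the theorem, with their original
constants, by one self-contained argument of a few lines. The error
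probability of the universal decoder determines how many competing codewords
to inspect, and two terms of inclusion--exclusion over these codewords finish
the proof. Neither the clipped union bound nor Shulman's lemma is needed. We
use the same independence property as the original proof, and we show that it
must be stated as a hypothesis: under pairwise independence of the codewords
alone, the theorem is false. The argument also gives the optimal constant in
the first inequality.
\end{abstract}

\section{Introduction}

A receiver that does not know the channel cannot apply the maximum likelihood
rule, and it is natural to ask how much it must lose. For many families of
channels, nothing is lost in the random coding exponent. This is known for
memoryless channels \cite{CK81}, for finite-state channels \cite{Ziv85}, and
for general separable families \cite{FL98}.

Merhav \cite{Merhav12} let the channel be arbitrary and restricted the
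competing decoders instead. He grouped together the input vectors that no
metric in a given class can tell apart, and proposed to decode to the codeword
whose group is least probable. If there are at most $K$ groups, his Theorem~1
says that this decoder errs at most $2K$ times as often as any decoder in the
class. It also errs at most twice as often as any such decoder does with a
codebook $K$ times larger.

The proof in \cite{Merhav12} compares each of the two error probabilities with
a third quantity, a union bound clipped at one. The substantial half of that
comparison is a lemma of Shulman \cite[Lemma A.2]{Shulman03}: the clipped union
bound is tight within a factor of two for pairwise independent events. Such
bounds are usually obtained from a second-moment inequality like de Caen's
\cite{deCaen97}, as is done for linear codes in \cite{MB22}. Elkayam and Feder
\cite{EF14} generalized the decoder and bounded its pairwise error probability
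by Markov's inequality, but they kept the passage through Shulman's lemma.
For fully independent codewords, the conditional error probability has a
closed form. One can then bound the ratio of two such forms, as Feder and
Lapidoth do \cite[Lemma 2]{FL98}, or compare each with the clipped union bound,
as in the recent work \cite{EF26}. The closed form is not available under
limited independence, and in particular not for linear codes.

Here we compare the two decoders directly. The simplest lower bound on the
probability of a union is
\begin{equation}
\label{ie}
\Pr\Big\{\bigcup_j\calA_j\Big\}\ge
\sum_j\Pr\{\calA_j\}-\sum_{j<k}\Pr\{\calA_j\cap\calA_k\}.
\end{equation}
It holds because an outcome lying in exactly $s\ge1$ of the events is counted
$s-\binom{s}{2}\le1$ times on the right. Over a whole codebook the right side
may be negative. We therefore apply it to only some of the codewords, and we
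let the error probability of the \emph{universal} decoder decide how many.

Using (\ref{ie}) at a scale where few events are expected to occur is an old
device. It is familiar from the textbook analyses of hashing that go back to
Goldwasser and Sipser \cite{GS86} and to Valiant and Vazirani \cite{VV86}. It
has also been applied to subsets of a codebook (see, e.g., \cite{Wang24}). Our
contribution is the choice of the subset, which makes the theorem follow at
once.

Section 2 describes the setting. Section 3 states the theorem, discusses its
hypotheses, and proves it. Sections 4 and 5 record by-products that are not
needed for the proof.

\section{Notation Conventions and Problem Formulation}

\subsection{Notation Conventions}

We keep the notation of \cite{Merhav12}. The input and output alphabets
$\calX$ and $\calY$ are finite. Vectors of length $n$ are set in bold, with
capitals for random vectors. For a distribution $Q$ on $\calX^n$, the
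probability of a set $\calT$ is written $Q[\calT]$. Logarithms are binary.

\subsection{Problem Formulation}

A random codebook has $M=2^{nR}\ge2$ codewords $\bX_1,\ldots,\bX_M$, each with
distribution $Q$. A message $i$ is chosen uniformly, and $\bX_i$ is sent over
an arbitrary channel $P(\by|\bx)$. The output $\bY$ depends on the codebook
only through $\bX_i$. Thus $(\bX_i,\bY)$ has distribution $Q(\bx)P(\by|\bx)$,
whatever the message and the codebook size. We call the other codewords
\emph{competitors}.

A decoder with metric $m$ errs if some competitor satisfies
$m(\bX_j,\bY)\ge m(\bX_i,\bY)$. As in \cite{Merhav12}, ties count as errors. A
class of real-valued reference metrics $\{m_\theta,\ \theta\in\Theta\}$ is
given. We write $\bar P_{e,\theta}(R,n)$ for the error probability of
$m_\theta$, averaged over the message, the codebook and the channel.

At each rate considered, the ensemble is assumed to satisfy the following.
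\begin{itemize}
\item[(A1)] The codewords are pairwise independent.
\item[(A2)] For each $\theta$, given that $i$ is sent and
$(\bX_i,\bY)=(\bx,\by)$, the events
\[
\calA_j=\{m_\theta(\bX_j,\by)\ge m_\theta(\bx,\by)\},\qquad j\ne i,
\]
are pairwise independent.
\end{itemize}

\section{Main Result}

For each $\by$, the sets
\[
\calT(\bx|\by)=\{\bx':\ m_\theta(\bx',\by)=m_\theta(\bx,\by)
\text{ for all }\theta\in\Theta\}
\]
partition $\calX^n$ into \emph{classes}. Let $K=2^{n\Delta_n}$ be the largest
number of classes over all $\by$. Merhav's universal metric is
\[
U(\bx,\by)=-\frac1n\log Q[\calT(\bx|\by)],
\]
and its average error probability is denoted by $\bar P_{e,u}(R,n)$.

\begin{theorem}[Merhav]
Under (A1) and (A2), for every channel,
\begin{align}
\bar P_{e,u}(R,n)&\le 2\cdot2^{n\Delta_n}\cdot
\min_{\theta\in\Theta}\bar P_{e,\theta}(R,n),\label{first}\\
\bar P_{e,u}(R,n)&\le 2\cdot
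\min_{\theta\in\Theta}\bar P_{e,\theta}(R+\Delta_n,n).\label{second}
\end{align}
\end{theorem}

\noindent{\it Discussion.}
The hypotheses are exactly the properties on which the original proof rests.
The 2012 preprint lists only (A1), and asserts (A2) as a consequence when it
invokes Shulman's lemma. However, (A2) involves three codewords, the
transmitted one and two competitors, and it does not follow from (A1).
Example~1 shows that it holds for the usual ensembles. Example~2 shows that
the theorem fails if it is omitted.\footnote{No priority is claimed for the
hypothesis. Independence of triples is used for the same purpose in
\cite{MB22}. We also recall, but have not verified, that the journal version
of \cite{Merhav12} assumes conditional pairwise independence. Our comments
refer to the preprint.}

\medskip
\noindent{\it Example 1.}
Both hypotheses hold if every set of at most three codewords is independent.
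This covers fully independent codewords. It also covers the binary linear
(coset) ensemble $\bX_w=wG+V$, where the messages $w$ are binary vectors and
the entries of $G$ and $V$ are independent fair bits. Indeed, for distinct
$w,w',w''$, the vectors $(w,1),(w',1),(w'',1)$ are linearly independent over
$\GF(2)$, so their images under a uniformly random matrix are independent and
uniform. $\Box$

\medskip
\noindent{\it Example 2.}
Identify $\{0,1\}^n$ with $\GF(2^n)$, $n\ge5$, and let the channel be
noiseless. Fix distinct field elements $w_1,\ldots,w_M$, and put
$\bX_j=V+w_jB$ with $V$ and $B$ independent and uniform. These codewords are
uniform and satisfy (A1). Take a single reference metric, equal to $2$ if
$\bx=\by$, to $1$ if $\bx=\by+1$, and to $0$ otherwise. The classes are
$\{\by\}$, $\{\by+1\}$ and the rest, so $K=3$.

When $i$ is sent, $\bX_j-\bY=(w_j-w_i)B$. The reference decoder errs exactly
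when $B=0$, which has probability $2^{-n}$ for every codebook size. The
universal decoder errs exactly when $B=0$ or $B=(w_j-w_i)^{-1}$ for some
$j\ne i$, which has probability $M2^{-n}$. Hence (\ref{first}) and
(\ref{second}) both fail for $7\le M\le2^n/3$. Even the error exponents
differ: they are $1$ and $1-R$. $\Box$

\medskip
\noindent{\it Proof of Theorem 1.}
Fix $\theta$. Give the universal decoder $M$ codewords and the reference
decoder $L$ codewords, where $(L,a)=(M,K)$ for (\ref{first}) and
$(L,a)=(KM,1)$ for (\ref{second}). We must show that the first error
probability is at most $2a$ times the second.

Fix a message in each codebook, and condition both systems on the same
input--output pair $(\bx,\by)$ of positive probability. Let $p_u$ and
$p_\theta$ be the two conditional error probabilities. By (A1), every
competitor has distribution $Q$. So the events $\calA_j$ have a common
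probability $q$, and $q\ge Q[\calT(\bx|\by)]>0$ because ties are errors.

The universal decoder can err only if one of its $M-1$ competitors falls in a
class of probability at most $q$. There are at most $K$ such classes, so
\begin{equation}
\label{count}
p_u\le(M-1)Kq\le(L-1)aq.
\end{equation}
The reference decoder therefore has at least $\ell=\lceil p_u/(aq)\rceil$
competitors. Apply (\ref{ie}) to just $\ell$ of them. By (A2), and since
$(\ell-1)q<p_u/a\le\ell q$,
\begin{equation}
\label{key}
p_\theta\ \ge\ \ell q-\binom{\ell}{2}q^2
\ =\ \ell q\left(1-\frac{(\ell-1)q}{2}\right)
\ \ge\ \frac{p_u}{a}\left(1-\frac{p_u}{2a}\right)
\ \ge\ \frac{p_u}{2a},
\end{equation}
where the last step uses $p_u\le1\le a$. Now average over $(\bx,\by)$ and the
two messages, and minimize over $\theta$. $\Box$

\medskip
Two remarks relate this proof to the original one.
\begin{enumerate}
\item The observations behind (\ref{count}) are Merhav's: a competitor in the
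class of $\bx$ causes a tie, and at most $K$ classes can defeat $\bx$ under
$U$.
\item The single line (\ref{key}) replaces all the rest: the clipped union
bound, Shulman's lemma together with its proof, and the separate deductions of
(\ref{first}) and (\ref{second}). No distinction between small and large $Lq$
arises. The quadratic term in (\ref{key}) is harmless simply because $p_u$ is
a probability.
\end{enumerate}

\section{Approximations of the Universal Decoding Metric}

The metric $U$ entered the proof only through (\ref{count}), so the computable
substitutes of \cite[Section 4]{Merhav12} are covered as well. Suppose that
$U'\ge U$ and that, for all $\by$,
\[
\sum_{\bx:\,Q(\bx)>0}Q(\bx)2^{nU'(\bx,\by)}\le K'.
\]
This forces $K'\ge1$. As in \cite{Merhav12} and \cite{EF14}, Markov's
inequality shows that a competitor scores at least $U'(\bx,\by)$ with
probability at most $K'2^{-nU'(\bx,\by)}\le K'q$. Thus (\ref{count}) holds for
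$U'$ with $K'$ in place of $K$, and so does Theorem~1, the larger codebook
having $\lceil K'M\rceil$ words.

\section{Extensions}

\subsection{The Optimal Constant}

The last step of (\ref{key}) has enough slack to remove the factor $2$ from
(\ref{first}). For fully independent codewords, this improvement also follows
from \cite[Lemma 2]{FL98}.

\begin{corollary}
Under (A1) and (A2),
$\bar P_{e,u}(R,n)\le K\min_{\theta}\bar P_{e,\theta}(R,n)$. For no value of
$K$ can this factor be reduced in general.
\end{corollary}

\noindent{\it Proof.}
Take $L=M$ in the proof of Theorem~1. If every class has probability at most
$q$, then $p_\theta\ge q\ge1/K\ge p_u/K$. Otherwise, between $1$ and $K-1$
classes have probability at most $q$, so $p_u\le(M-1)aq$ with $a=K-1\ge1$.
Then (\ref{key}) gives
\[
p_\theta\ge\frac{p_u}{a}\left(1-\frac1{2a}\right)
\ge\frac{p_u}{a}\left(1-\frac1{a+1}\right)=\frac{p_u}{K}.
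\]
Averaging proves the bound.

For equality, take $n=1$, a noiseless channel on $K$ letters, and two
independent uniform codewords. Take one metric that, for each $y$, is
one-to-one in $x$ and largest at $x=y$. Its error probability is $1/K$. All
classes are singletons, so $U$ is constant and $\bar P_{e,u}=1$. $\Box$

\subsection{Nonbinary Linear Codes}

Consider the ensemble $\bX_w=wG+V$ over $\GF(r)$, with messages
$w\in\GF(r)^k$ and $M=r^k$. It satisfies (A1), but for $r>2$ it need not
satisfy (A2). Our proof, however, needs (A2) only among the competitors that
it inspects.

Given the transmitted message $w$, choose one other message on each of the
$(M-1)/(r-1)$ affine lines through $w$. For any two chosen messages $w'$ and
$w''$, the vectors $(w,1),(w',1),(w'',1)$ are linearly independent, so (A2)
holds among the chosen competitors. With $a=(r-1)K$, the bound
$p_u\le(M-1)Kq$ gives $\ell\le(M-1)/(r-1)$. There are thus enough chosen
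competitors for (\ref{key}), and
\[
\bar P_{e,u}(R,n)\le2(r-1)K\min_{\theta\in\Theta}\bar P_{e,\theta}(R,n).
\]
Hence, when $\Delta_n\to0$, universality in the error exponent holds for linear
codes over every fixed finite field. Example~2 escapes this conclusion because
its field grows with $n$.

\end{document}
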